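\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\newcommand\gR{\mathbb R}
\newcommand\gC{\mathbb C}
\newcommand\gP{\mathbb P}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cH{\mathcal H}
\newcommand\cK{\mathcal K}
\newcommand\cL{\mathcal L}
\newcommand\cN{\mathcal N}
\newcommand\cV{\mathcal V}
\newcommand\cZ{\mathcal Z}
\newcommand\kA{\mathfrak A}
\newcommand\kh{\mathfrak h}
\newcommand\kq{\mathfrak q}
\newcommand\eps{\varepsilon}
\newcommand\KS{K_\Sigma}
\newcommand\nn{\mathbf n}
\newcommand\defin[1]{\textbf{#1}}
\DeclareMathOperator\Ker{Ker}
\DeclareMathOperator\Ran{Ran}
\DeclareMathOperator\WF{WF}
\DeclareMathOperator\ind{ind}
\DeclareMathOperator\codim{codim}
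\DeclareMathOperator\tr{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Hadamard states and superunitary representations\\ for the Rarita--Schwinger field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Rarita--Schwinger field is the fermionic gauge field of linearized supergravity. The existence of Hadamard states for this field on curved spacetimes was left open by Wrochna and Zahn. Its observables span an infinite dimensional Heisenberg superalgebra, which has no representation on a Hilbert space if its signature is mixed. We solve the problem by means of the Hilbert superspaces of de Goursac and Michel, which accommodate every signature.

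First, we construct a superunitary representation with Hadamard two-point function on every globally hyperbolic background. Then, we show that Hadamard states exist if and only if the inhomogeneous Witten equation can always be solved with non-positive energy. This holds on every vacuum spacetime with a complete Cauchy surface carrying no square integrable parallel spinor. For compact Cauchy surfaces, possibly with boundary, we compute the obstruction by an index formula. Apart from the statement on vacuum spacetimes, the results apply to the fermionic sector of general supergravity theories, including the eleven-dimensional one.

\medskip\noindent MSC classes: 81T20, 83E50, 46C20, 58J40
\end{abstract}

\tableofcontents

\section{Introduction}

On a curved spacetime, a quantum field has no preferred vacuum. Its physical states are selected by the Hadamard condition, which prescribes the wave front set of the two-point function \cite{Radzikowski} and makes renormalization possible. The first question about a given field is thus whether Hadamard states exist. For scalar and Dirac fields they do, by a deformation of the metric to a static one \cite{FNW} or by pseudodifferential methods \cite{Hollands,GS}.

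Gauge fields are harder, since positivity and gauge invariance have to hold together. Moreover, linearized gravity and supergravity are only defined on solutions of the field equations, so the background cannot be freely deformed. For bosonic gauge fields, Hadamard states were obtained in Yang--Mills theory \cite{GW,CMSS}, and in linearized gravity on spatially compact \cite{Gerard} and asymptotically flat spacetimes \cite{GMW}. We refer to \cite{Schmid} for a survey.

\medskip

We are concerned here with the Rarita--Schwinger field, or gravitino. On a Ricci-flat spacetime, this is a spinor-valued one-form $\psi$ subject to
\begin{equation}\label{eq:RS}
\gamma^{abc}\nabla_b\psi_c=0,\qquad \psi\sim\psi+\nabla\eps .
\end{equation}
Hack and Schenkel \cite{HS} constructed its algebra of observables $\kA$. It has selfadjoint generators $\Phi(f)$, labelled by conserved test sections, with relations
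\[
\Phi(f)\Phi(f')+\Phi(f')\Phi(f)=\tau(f,f'),
\]
where the symmetric form $\tau$ is fixed by the field equation.

\begin{definition}
The \defin{negative index} $\kappa\in\{0,1,\dots,\infty\}$ is the supremum of the dimensions of the subspaces on which $\tau$ is negative definite.
\end{definition}

If $\kappa>0$, some selfadjoint generator has a negative square and $\kA$ has no state at all. Hack and Schenkel proved that $\kappa=0$ for asymptotically flat spacetimes and for some spatially compact ones, and gave an example with $\kappa>0$. Wrochna and Zahn \cite{WZ} developed the BRST version of the theory and singled out the existence of Hadamard states as an open problem. To our knowledge, it has remained so.

Two features separate this problem from the bosonic one. First, the obstruction $\kappa$ is global and was not known in general. Second, a fermionic two-point function has to lie between $0$ and $\tau$. Hence a defect of positivity cannot be repaired by adding a large smooth positive kernel.

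\medskip

The relations of $\kA$ are those of a Heisenberg Lie superalgebra. In finite dimension, de Goursac and Michel \cite{dGM} showed that such an algebra has a good representation theory in every signature, once Hilbert spaces are replaced by \defin{Hilbert superspaces}. There, only an indefinite product is preserved, and the topology comes from an auxiliary fundamental symmetry. We apply their idea to the gravitino. It allows us to construct a Hadamard representation without knowing the signature, and to compute the signature afterwards.

We work with \defin{gravitino systems} (Definition \ref{def:system}), a class which contains \eqref{eq:RS} and its analogs in other supergravity theories. On a Cauchy surface $\Sigma$, gauge transformations are given by an operator $\KS$, equal to the restriction of $\nabla$ in the case of \eqref{eq:RS}. Its Clifford trace is the Witten operator $D$. We denote by $p$ the dimension of the space of Killing spinors, i.e.\ of gauge parameters which act trivially.

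\begin{theorem}\label{thm:main}
Consider a gravitino system on a globally hyperbolic spacetime, with a smooth spacelike Cauchy surface $\Sigma$.
\begin{enumerate}
\item The algebra $\kA$ has a Hadamard representation on a Hilbert superspace $\cH_R\hat\otimes\cH_S$, where $\cH_R$ is a graded Hilbert space and $\dim\cH_S=2^{\lceil\kappa/2\rceil}$.
\item It has a Hadamard state if and only if $\kappa=0$. This happens if and only if, for every square integrable spinor $\varphi$ on $\Sigma$, the equation $D\eps=\varphi$ has a solution with $\|\KS\eps\|_{L^2}\le\|\varphi\|_{L^2}$.
\item For the field \eqref{eq:RS}, we have $\kappa=0$ if $\Sigma$ is complete and no non-zero parallel spinor is square integrable on $\Sigma$.
\item If $\Sigma$ is closed, then $\kappa=p$. If $\Sigma$ is the interior of a compact manifold with boundary, up to which the data are smooth, then $\kappa=p-\ind D_\cB$ for a spectral boundary condition $\cB$.
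\end{enumerate}
\end{theorem}

Statements (i) and (ii) involve no assumption on the geometry at infinity. By (iv), a spatially closed background carries a Hadamard state exactly when it has no Killing spinor. We also deduce from (iv) that $\kappa$ takes arbitrarily large values on four-dimensional vacuum spacetimes without parallel spinors.

Several ingredients are classical. The link between the gravitino, the operator $D$ and the gravitational energy goes back to \cite{DT,Witten,Nester}, and the Witten equation is the tool by which positivity is proved in \cite{HS}. Spectral boundary conditions for this equation appear in \cite{Herzlich,HMZ}. Turning an approximate frequency projector into an exact one by functional calculus is familiar for Dirac fields \cite{Hollands,GS}. The main new step is Proposition \ref{prop:gram}: on any Cauchy surface, the Gram operator of $\tau$ is a pseudodifferential projector, up to an error which is stable under functional calculus.

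\medskip

The paper is organized as follows.

In section 2, we recall Hilbert superspaces and we define gravitino systems and their Hadamard representations.

In section 3, we embed the observables into a Hilbert superspace of Cauchy data and express $\kappa$ in terms of the Witten operator.

Section 4 is devoted to the construction of a Hadamard representation in arbitrary signature.

Finally, in section 5, we derive the criterion for the existence of Hadamard states and apply it to complete and to compact Cauchy surfaces.

\subsection*{Notations}
Vector bundles are real. They are complexified when needed, and scalar products are then extended to be antilinear in the first variable. Duality pairings are written $\langle-,-\rangle$ and the formal transpose of a differential operator $P$ is $P^t$. We write $X\equiv Y$ if the operator $X-Y$ has a smooth kernel. The two components of the set of non-zero null covectors are $\cN^+$ and $\cN^-=-\cN^+$.

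\section{Preliminaries}

\subsection{Hilbert superspaces and Heisenberg superalgebras}\label{sec:super}

We only need Hilbert superspaces of parity $0$. By \cite[Section 3]{dGM}, such a space is an orthogonal sum $\cH=\cH_0\oplus\cH_1$ of two Krein spaces, with hermitian form $[-,-]$ and superhermitian product $i^{|x|}[x,y]$. It is \defin{standard} if $[-,-]$ is positive definite. The parity operator is denoted by $\gP$.

We will use the following facts on Krein spaces \cite[Chapter V]{Bognar}. The double orthogonal of a subspace is its closure. Every non-negative subspace lies in a maximal one, whose orthogonal is maximal non-positive. A non-positive subspace is maximal if and only if it projects onto the negative component of a fundamental decomposition.

A real vector space $\cV$ with a symmetric form $\tau$ defines the \defin{Heisenberg superalgebra} $\cV\oplus\gR Z$, where $\cV$ is odd, $Z$ is central and $[f,f']=\tau(f,f')Z$. By a \defin{superunitary representation}, we mean a linear map $\Phi$ from $\cV$ to the odd bounded operators on a Hilbert superspace, such that each $\Phi(f)$ is selfadjoint for $[-,-]$ and
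\begin{equation}\label{eq:car}
\Phi(f)\Phi(f')+\Phi(f')\Phi(f)=\tau(f,f').
\end{equation}
In the conventions of \cite{dGM}, $f$ then acts by $e^{-i\pi/4}\Phi(f)$ and $Z$ by $-i$.

\begin{example}\label{ex:fock}
Let $\kh$ be a real Hilbert space. A \defin{polarization} is a selfadjoint involution $A$ of $\kh\otimes\gC$ with $\overline A=-A$. It exists unless $\dim\kh$ is finite and odd. The fermionic Fock space $\cF(\kh,A)$ over $\Ker(A-1)$ is a standard Hilbert superspace. Its field operators $\phi(v)$ satisfy \eqref{eq:car} for the scalar product of $\kh$, and its vacuum $\Omega$ is quasi-free, with
\[
\big(\phi(v)\Omega,\phi(v')\Omega\big)=\tfrac12\big(v,(1+A)v'\big),
\]
see \cite{Araki}. We denote by $\cF^-(\kh,A)$ the same space endowed with the form $(-,\gP-)$. On it, the operators $i\phi(v)$ form a superunitary representation for the opposite of the scalar product. In finite dimension, these are the Schr\"odinger representations of \cite{dGM} in definite signature, up to normalization.
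\end{example}

\subsection{Gravitino systems}

Let $(M,g)$ be a connected globally hyperbolic spacetime of dimension $n+1\ge3$ and signature $(-,+,\dots,+)$. A \defin{spinor bundle} is a vector bundle $S$ with symmetric maps $\gamma(\xi):S\to S^*$ and $\gamma(\xi):S^*\to S$, linear in $\xi\in T^*M$, such that $\gamma(\xi)^2=g(\xi,\xi)$ and $\gamma(dt):S\to S^*$ is positive definite for temporal functions $t$. This covers Majorana spinors, as well as Dirac and Weyl spinors regarded as real bundles. We write $\gamma^{abc}$ for the antisymmetrized product.

\begin{definition}\label{def:system}
Let $S\neq0$ and $S'$ be spinor bundles and $V:=(T^*M\otimes S)\oplus S'$. A \defin{gravitino system} is a pair of differential operators $P$, from $V$ to $V^*$, and $K$, from $S$ to $V$, such that
\begin{itemize}
\item up to terms of order zero, $P(\psi,\lambda)=(\gamma^{abc}\partial_b\psi_c,\ \gamma^a\partial_a\lambda)$ and $K\eps=(\partial_a\eps,\ 0)$;
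\item $P^t=-P$ and $PK=0$.
\end{itemize}
A \defin{Killing spinor} is a solution of $K\eps=0$.
\end{definition}

\begin{example}
The Rarita--Schwinger field \eqref{eq:RS} on a Ricci-flat spin manifold is a gravitino system, with $S'=0$ and $K=\nabla$. More generally, take a supergravity theory with canonical kinetic terms \cite{FVP}, e.g.\ the eleven-dimensional one, and a bosonic solution of it. The part of the action which is quadratic in the fermions defines $P$, and the supersymmetry variation of the fermions defines $K$. Local supersymmetry gives $PK=0$.
\end{example}

We fix the gauge as in \cite{HS}. Set $\Gamma(\psi,\lambda):=\gamma^a\psi_a$ and $K'\chi:=(\nabla^a\chi,0)$, for any connection on $S^*$. The endomorphism
\[
T(E,\mu):=\big(E^a-\tfrac12\gamma^a\gamma_bE^b,\ \mu\big)
\]
of $V^*$ is invertible, since its eigenvalues are $1$ and $(1-n)/2$. The Clifford relations give $\gamma^{abc}\xi_b\psi_c=E^a-\frac12\gamma^a\gamma_bE^b$ for $E^a=\gamma(\xi)\psi^a-\xi^a\gamma^b\psi_b$. Therefore, the operators
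\[
L:=T^{-1}P+K'\Gamma,\qquad L_0:=\Gamma K,\qquad \Box:=K^tTK'
\]
have principal parts $\gamma^a\partial_a$, $\gamma^a\partial_a$ and $-\frac12\partial^a\partial_a$. All three have a well-posed Cauchy problem and unique retarded and advanced inverses \cite{BGP,Muhlhoff}. From $PK=0$ and $K^tP=0$, we get
\begin{equation}\label{eq:ident}
P=T(L-K'\Gamma),\qquad LK=K'L_0,\qquad K^tTL=\Box\,\Gamma .
\end{equation}

The space of \defin{observables} is $\cV:=\{f\in C_c^\infty(M,V^*)\ |\ K^tf=0\}$. Let $G^{\rm ret}$ and $G^{\rm adv}$ be the retarded and advanced inverses of $TL$, and $G:=G^{\rm ret}-G^{\rm adv}$. If $f\in\cV$, then $\Box\,\Gamma G^{\rm ret}f=0$ by \eqref{eq:ident}, and similarly for $G^{\rm adv}$. In view of the supports, this yields
\begin{equation}\label{eq:ret}
\forall f\in\cV,\qquad \Gamma G^{\rm ret/adv}f=0,\qquad PG^{\rm ret/adv}f=f .
\end{equation}
We set $\tau(f,f'):=\int_M\langle f,Gf'\rangle$. This form is symmetric on $\cV$ by Proposition \ref{prop:cauchy} below. The \defin{field algebra} $\kA$ is the unital $*$-algebra generated by selfadjoint elements $\Phi(f)$, linear in $f\in\cV$, with the relations \eqref{eq:car} and $\Phi(Ph)=0$ for $h\in C_c^\infty(M,V)$.

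\subsection{Hadamard representations}

We adapt the Hadamard condition for gauge theories of \cite{GW,WZ} to Hilbert superspaces.

\begin{definition}\label{def:hadamard}
A \defin{Hadamard representation} of $\kA$ is a superunitary representation $(\cH,\Phi)$ with $\Phi(Ph)=0$, together with an even vector $\Omega$ with $[\Omega,\Omega]=1$, such that the functional $\omega=[\Omega,\,\cdot\,\Omega]$ is quasi-free and has the following property. There are continuous operators $\Lambda^\pm:C_c^\infty(M,V^*)\to C^\infty(M,V)$ satisfying
\begin{itemize}
\item $L\Lambda^\pm=0$, $\Lambda^\pm TL=0$ and $\Lambda^++\Lambda^-=G$;
\item $\WF'(\Lambda^\pm)\subseteq\cN^\pm\times\cN^\pm$;
\item $\omega\big(\Phi(f)^*\Phi(f')\big)=\int_M\langle\overline f,\Lambda^+f'\rangle$ for all $f,f'\in\cV\otimes\gC$.
\end{itemize}
If $\cH$ is standard, $\omega$ is positive and is called a \defin{Hadamard state}.
\end{definition}

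\section{The Hilbert superspace of Cauchy data}

From now on, $\Sigma$ is a smooth spacelike Cauchy surface. It is connected, and its Riemannian metric need not be complete.

\subsection{Reduction to a Cauchy surface}

Along $\Sigma$, we use orthonormal coframes whose first element $e^0$ is the conormal, positive on future directed vectors. The map $\gamma^0$ endows $S$ and $S'$ with Euclidean metrics. The endomorphisms $\alpha^i:=(\gamma^0)^{-1}\gamma^i$ of $S$, for $1\le i\le n$, are symmetric and satisfy $\alpha^i\alpha^j=\gamma^i\gamma^j$.

Let $W:=(T^*\Sigma\otimes S)\oplus S'$ and let $\rho$ be the pull-back from sections of $V$ to sections of $W$. We define $\alpha:W\to S$ by $\alpha(\psi,\lambda):=\alpha^i\psi_i$, so that $\alpha\alpha^*=n$. On $\cK:=L^2(\Sigma,W)$, we consider the form
\begin{equation}\label{eq:q}
q(u,u'):=(u,\kq u')=(u,u')-(\alpha u,\alpha u'),\qquad \kq:=1-\alpha^*\alpha .
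\end{equation}
The map $\kq$ equals $1$ on $\Ker\alpha$ and $1-n$ on $\Ran\alpha^*$. Hence $(\cK,q)$ is a Krein space, i.e.\ a purely odd Hilbert superspace, with fundamental decomposition $\Ker\alpha\oplus\Ran\alpha^*$.

Since $P^t=-P$ and $\gamma^{i0j}=-\gamma^0\alpha^i\alpha^j$ for $i\ne j$, Green's formula reads
\begin{equation}\label{eq:green}
\int_{J^\mp(\Sigma)}\big(\langle P\Psi,\Psi'\rangle+\langle\Psi,P\Psi'\rangle\big)=\pm\, q(\rho\Psi,\rho\Psi'),
\end{equation}
whenever the supports of $\Psi$ and $\Psi'$ have compact intersection in $J^\mp(\Sigma)$.

The section $\rho K\eps$ only depends on the restriction of $\eps$ to $\Sigma$. This defines a first order operator $\KS$ from $S$ to $W$, whose first component is a connection. The \defin{Witten operator}, the \defin{constraint operator} and the \defin{constraint space} are
\[
D:=\alpha\KS,\qquad \cC:=\KS^*\kq,\qquad \cZ:=\{u\in C_c^\infty(\Sigma,W)\ |\ \cC u=0\}.
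\]
The operator $D$ is elliptic, with principal part $\alpha^i\partial_i$. Let $\iota:W\to V|_\Sigma$ be the lift given by $\psi_0=-\alpha^i\psi_i$. It is characterized by $\rho\iota=1$ and $\Gamma\iota=0$. Finally, $U$ and $U_0$ denote the solution operators of the Cauchy problems for $L$ and $L_0$.

\begin{proposition}\label{prop:cauchy}
Let $u$ and $\eps$ be smooth sections of $W$ and $S$ over $\Sigma$.
\begin{enumerate}
\item We have $\cC\KS=0$, that is $\KS^*\KS=D^*D$, and $U\iota\KS\eps=KU_0\eps$.
\item The section $\chi=\Gamma U\iota u$ solves $\Box\chi=0$ with Cauchy data $(0,2\gamma^0\cC u)$. If $\cC u=0$, then $\chi=0$ and $PU\iota u=0$.
\item The map $f\mapsto u_f:=\rho Gf$ sends $\cV$ onto $\cZ$. If $\cC u=0$, then
\begin{equation}\label{eq:pairing}
\forall f\in\cV,\qquad \int_M\langle f,U\iota u\rangle=q(u_f,u).
\end{equation}
In particular, $\tau(f,f')=q(u_f,u_{f'})$, and $u_{Ph}$ is $q$-orthogonal to $\cZ$ for all $h\in C_c^\infty(M,V)$.
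\end{enumerate}
\end{proposition}

\begin{proof}
Apply \eqref{eq:green} to a smooth section $\Psi$ and to $K\eta$, with $\eta$ compactly supported. Since $PK=0$ and $K^tP=0$, an integration by parts gives $q(\KS\eta,\rho\Psi)=\int_\Sigma\langle\eta,(P\Psi)^0\rangle$. This means that
\begin{equation}\label{eq:constraint}
\gamma^0\,\cC\rho\Psi=(P\Psi)^0|_\Sigma .
\end{equation}

(i) Equation \eqref{eq:constraint}, with $\Psi$ in the range of $K$, gives $\cC\KS=0$. The section $KU_0\eps$ is annihilated by $\Gamma$, and by $L$ because of \eqref{eq:ident}. Hence it equals $U\iota\KS\eps$.

(ii) Set $\Psi=U\iota u$. By \eqref{eq:ident}, we have $\Box\chi=0$ and $P\Psi=-TK'\chi$. As $\chi$ vanishes on $\Sigma$, its derivative there is $e^0\otimes\dot\chi$, and we find $(P\Psi)^0=\frac12\dot\chi$. The claim follows from \eqref{eq:constraint}.

(iii) Let $f\in\cV$. By \eqref{eq:ret} and \eqref{eq:constraint}, we have $u_f\in\cZ$ and $Gf=U\iota u_f$. Apply \eqref{eq:green} with $\Psi'=U\iota u$, taking $\Psi=G^{\rm ret}f$ on $J^-(\Sigma)$ and $\Psi=G^{\rm adv}f$ on $J^+(\Sigma)$. The sum of the two equalities is \eqref{eq:pairing}, and the last two assertions follow. For the surjectivity, let $u\in\cZ$ and $\Psi=U\iota u$. Choose a smooth function $\theta$, equal to $0$ in the past of a Cauchy surface and to $1$ in the future of another one. Then $f:=P(\theta\Psi)$ belongs to $\cV$ and equals $TL(\theta\Psi)$. Hence $Gf=\Psi$ and $u_f=u$.
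\end{proof}

Thus, $\kappa$ is the negative index of $q$ on $\cZ$, or equivalently on its closure $\overline\cZ\subseteq\cK$. The identity $\KS^*\KS=D^*D$ is Witten's identity \cite{Witten}. By (i), restriction to $\Sigma$ identifies the Killing spinors with $\Ker\KS$.

\subsection{Spinors of finite energy}

We introduce the space of \defin{spinors of finite energy} and their \defin{energy},
\[
\cE:=\{\eps\in H^1_{\rm loc}(\Sigma,S)\ |\ \KS\eps\in\cK\},\qquad
m(\eps):=q(\KS\eps,\KS\eps)=\|\KS\eps\|^2-\|D\eps\|^2 .
\]
By Witten's identity, $m(\eps)$ does not change if $\eps$ is modified on a compact set. It is the Nester--Witten boundary term at infinity \cite{Witten,Nester}.

\begin{proposition}\label{prop:orth}
The $q$-orthogonal of $\cZ$ in $\cK$ is $\KS\cE$.
\end{proposition}

\begin{proof}
If $u\in\cZ$ and $\eps\in\cE$, then $q(u,\KS\eps)=(\cC u,\eps)=0$. Conversely, let $w$ be $q$-orthogonal to $\cZ$. As $\kq$ is invertible, we have $(w,v)=0$ for all $v\in C^\infty_c$ such that $\KS^*v=0$.

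Let $O\subseteq\Sigma$ be connected, open, relatively compact and with smooth boundary. We write $H^k_O$, with $0\le k\le\infty$, for the $H^k$ sections on $\Sigma$ which are supported in $\overline O$. Recall that a bounded convex open set of $\gR^n$ has a Bogovski\u{\i} operator \cite{CM}. It is a pseudodifferential operator of order $-1$ which preserves the property of being supported in the closure of this set, and which is a right inverse of the divergence up to a smoothing operator of rank one.

Cover $\overline O$ by finitely many trivializing charts in which $O$ is a ball or a half-ball. The principal part of $\KS^*$ is minus the divergence of the first component. Hence, the Bogovski\u{\i} operators and a partition of unity provide an operator $b$ such that $\KS^*b=1+r$, where $b$ and $r$ are bounded from $H^k_O$ to $H^{k+1}_O$ for all $k$. In particular, $1+r$ is Fredholm on $H^0_O$, and $(1+r)\eta\in H^\infty_O$ implies $\eta\in H^\infty_O$.

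The formula $\ell(\KS^*v):=(w,v)$ defines a linear form on $\KS^*H^\infty_O$. Let $\zeta$ be an element of this space which lies in $(1+r)H^0_O$. We can write $\zeta=(1+r)\eta$ with $\|\eta\|\le C\|\zeta\|$. Then $\eta$ is smooth and $|\ell(\zeta)|=|(w,b\eta)|\le C'\|\zeta\|$. Thus $\ell$ is $L^2$-bounded on a relatively closed subspace of finite codimension, hence on its whole domain. By the Riesz theorem, there is $\eps\in L^2(O,S)$ with $\KS\eps=w$ on $O$. This equation shows that $\eps\in H^1(O,S)$.

Now exhaust $\Sigma$ by such sets $O_j$. The solutions of $\KS\eps=w$ on $O_j$ form a non-empty affine space. The difference of two solutions is parallel for a connection. Hence these spaces are finite dimensional and the restriction maps are injective, so they are bijective for large $j$. This gives a solution on $\Sigma$.
\end{proof}

\subsection{Signature}

\begin{theorem}\label{thm:signature}
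The negative index is given by
\[
\kappa=\min_{\cE'}\ \codim\overline{D\cE'},
\]
where $\cE'$ runs over the subspaces of $\cE$ on which $m\le0$, and the codimension is taken in $L^2(\Sigma,S)$. If $\kappa$ is finite, the minimum is attained with $D\cE'$ closed.
\end{theorem}

\begin{proof}
By \eqref{eq:q}, we have $\|u\|\le\|\alpha u\|$ on any non-positive subspace of $\cK$. So $\alpha$ maps a closed non-positive subspace bijectively onto a closed subspace of $L^2(\Sigma,S)$, which is the whole space in the maximal case.

Let $\cE'$ be as in the statement and $\cZ_-\subseteq\overline\cZ$ be a negative definite subspace of finite dimension. By Proposition \ref{prop:orth}, the sum $\cZ_-+\overline{\KS\cE'}$ is orthogonal, hence direct and non-positive. Applying $\alpha$, we get $\alpha\cZ_-\cap\overline{D\cE'}=0$. Thus $\dim\cZ_-\le\codim\overline{D\cE'}$.

Assume now that $\kappa$ is finite and choose $\cZ_-$ of dimension $\kappa$. Its orthogonal $\cK'$ is a Krein space, in which $\overline\cZ\cap\cK'$ is non-negative. Extend the latter to a maximal non-negative subspace of $\cK'$, and let $\cL$ be the orthogonal of this extension in $\cK'$. Then $\cL$ is non-positive and orthogonal to $\cZ$. By Proposition \ref{prop:orth}, it is of the form $\KS\cE'$, with $m\le0$ on $\cE'$. Moreover, $\cL\oplus\cZ_-$ is maximal non-positive in $\cK$. Therefore $D\cE'=\alpha\cL$ is closed and of codimension $\kappa$.
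\end{proof}

\section{Existence of Hadamard representations}

In this section, we prove the following result, which holds in every signature.

\begin{theorem}\label{thm:existence}
Every gravitino system admits a Hadamard representation on a Hilbert superspace $\cH_R\hat\otimes\cH_S$, where $\cH_R$ is a standard Fock space and $\cH_S$ is a space $\cF^-(\kh,A)$ of dimension $2^{\lceil\kappa/2\rceil}$.
\end{theorem}

We first introduce an algebra of bounded operators which is compatible with both symbolic and functional calculus. We then show that it contains the Gram operator of $q$ on $\overline\cZ$, and that this operator splits into positive and negative frequencies. Throughout the section, all spaces are complexified.

\subsection{Preliminaries}

Pseudodifferential operators are always classical and properly supported. Thus they act on all distributions, but those of order $0$ may be unbounded on $\cK$.

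\begin{definition}
A bounded operator $X$ on $\cK$ is \defin{regular} if there is a pseudodifferential operator $x$ of order $0$ such that $X-x$ and $X^*-x^*$ map $\cK$ into smooth sections. It is \defin{negligible} if one can take $x=0$.
\end{definition}

\begin{lemma}\label{lem:regular}
\begin{enumerate}
\item Regular operators form a $*$-algebra, and the correspondence $X\mapsto x$ respects products and adjoints. Moreover $X\equiv x$, so a regular operator is negligible if and only if its kernel is smooth.
\item A pseudodifferential operator of order $0$ with bounded principal symbol coincides with a regular operator up to a smooth kernel.
\item Let $X$ be regular and selfadjoint, and $\wp$ be a real polynomial with $\wp(X)\equiv0$. If $F$ is a real Borel function with $F^2\le C|\wp|$ on the spectrum of $X$, then $F(X)$ is negligible.
\item If $R$ is negligible and $Y$ is bounded, then $R^*YR$ is negligible.
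\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first claim follows from $XX'-xx'=(X-x)X'+x(X'-x')$. Let $\chi$ be a real test function. By the closed graph theorem, $\chi(X-x)\chi$ and its adjoint are bounded from $L^2$ to $H^{2k}$ for all $k$. By duality and interpolation, $\chi(X-x)\chi$ is bounded from $H^{-k}$ to $H^k$. Hence its kernel is smooth.

(ii) Let $x$ be such an operator, with symbol bounded by $C$. Choose a locally finite cover of $\Sigma$ by relatively compact open sets $O_j$, each point lying in at most $n+1$ of them. Let $(\chi_j)$ be a subordinate partition of unity, and $\chi_j'\in C_c^\infty(O_j)$ be equal to $1$ near the support of $\chi_j$. The operator $\chi_jx\chi_j'$ has essential norm at most $C$ on $L^2(O_j)$. Hence there is $R_j$, with kernel in $C_c^\infty(O_j\times O_j)$, such that $\|\chi_jx\chi'_j-R_j\|\le C+1$. The sum of these operators is pseudodifferential, has norm at most $(n+1)(C+1)$, and differs from $x$ by a smooth kernel.

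(iii) The selfadjoint operator $|\wp(X)|$ has the same range as $\wp(X)$. So it is negligible and its kernel is smooth. For smooth $u$ supported in a fixed compact set and for all $k$, we get
\[
\|F(X)u\|^2\le C\,(u,|\wp(X)|u)\le C_k\|u\|^2_{H^{-k}} .
\]
By duality, $F(X)$ maps $\cK$ into $H^k_{\rm loc}$ for all $k$.

(iv) The ranges of $R^*YR$ and of its adjoint lie in the range of $R^*$.
\end{proof}

\subsection{The Gram operator}

Let $\Pi$ be the projector on $\overline\cZ$ which is orthogonal for the $L^2$ product. The \defin{Gram operator} is
\[
Q:=\Pi\,\kq\,\Pi .
\]
It is real, bounded and selfadjoint, and $q(u,u')=(u,Qu')$ on $\overline\cZ$. Its negative spectral subspace has dimension $\kappa$.

The operators $\KS$ and $\cC^*=\kq\KS$ have injective principal symbols. Denoting formally selfadjoint parametrices as inverses, we define the pseudodifferential operators
\[
\Pi_0:=1-\cC^*(\cC\cC^*)^{-1}\cC,\qquad \Pi_g:=\KS(\KS^*\KS)^{-1}\KS^*,\qquad \Pi_1:=\Pi_0-\Pi_g .
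\]
The first two are projectors up to smooth kernels, and $\Pi_0u=u$ if $\cC u=0$.

\begin{proposition}\label{prop:gram}
The operators $\Pi$ and $Q$ are regular, and we have
\[
\Pi\equiv\Pi_0,\qquad Q\equiv\Pi_1\equiv\kq\,\Pi_1,\qquad Q^2\equiv Q .
\]
\end{proposition}

\begin{proof}
Let $u\in\cK$. The vector $\kq^{-1}(u-\Pi u)$ is $q$-orthogonal to $\cZ$. By Proposition \ref{prop:orth}, we have $u=\Pi u+\cC^*\eps$ with $\eps\in\cE$. Since $\cC\Pi u=0$ and $\Pi_0\cC^*\equiv0$, the section $\Pi_0u-\Pi u=\Pi_0\cC^*\eps$ is smooth. Both $\Pi$ and $\Pi_0$ are symmetric, so $\Pi$ is regular and $\Pi\equiv\Pi_0$. Hence $Q$ is regular too.

The identity $\cC\KS=0$ gives $\Pi_0\KS=\KS$, and thus $\KS^*\Pi_0=\KS^*$ and $\Pi_0\Pi_g=\Pi_g\Pi_0=\Pi_g$. It follows that $\Pi_1^2\equiv\Pi_1$, $\KS^*\Pi_1\equiv0$ and $\cC\Pi_1\equiv0$. Now $\KS^*-\cC=D^*\alpha$, and $D^*$ is elliptic. Therefore $\alpha\Pi_1\equiv0$ and $\kq\Pi_1\equiv\Pi_1$. On the other hand, $\Pi_0\kq\Pi_g\equiv0$, because $\Pi_0\kq\KS=\Pi_0\cC^*\equiv 0$. We conclude that $Q\equiv\Pi_0\kq(\Pi_1+\Pi_g)\equiv\Pi_1$.
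\end{proof}

\subsection{Frequency splitting}

The next lemma is the usual splitting for an operator of Dirac type, see e.g.\ \cite{Hollands,GS}. We recall the argument, to stress that it needs no uniformity at infinity.

\begin{lemma}\label{lem:split}
There are pseudodifferential operators $c^\pm$ of order $0$ on $V|_\Sigma$ such that $c^++c^-=1$, $\overline{c^+}\equiv c^-$ and $\WF'(Uc^\pm)\subseteq\cN^\pm\times(T^*\Sigma\setminus0)$. Their principal symbols are the two eigenprojectors of $\alpha^i\xi_i$, acting on the spinor indices.
\end{lemma}

\begin{proof}
Solutions of $L$ solve a normally hyperbolic equation. Hence $U$ is a Fourier integral operator, whose canonical relation is given by the null bicharacteristics issued from $\Sigma$ \cite[Section 5.1]{Duistermaat}. Let $a$ be a pseudodifferential operator on $M$, microlocally equal to $1$ near $\cN^+$ and to $0$ near $\cN^-$. Each null geodesic meets $\Sigma$ once, and transversally. So $v\mapsto(aUv)|_\Sigma$ is a Fourier integral operator of order $0$ associated with the identity relation. Up to a smooth kernel, it is a pseudodifferential operator $c^+$, whose principal symbol is that of the frozen equation $\partial_t+\alpha^i\partial_i$. We have $LaU=[L,a]U\equiv0$, so that $Uc^+\equiv aU$ by uniqueness in the Cauchy problem. This gives the wave front sets. Finally, $U(\overline{c^+}-c^-)=U(c^+-\overline{c^-})$ has its wave front set over both $\cN^-$ and $\cN^+$, so its kernel is smooth.
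\end{proof}

We set $C^\pm:=\rho\,c^\pm\iota$. These operators have bounded principal symbols and $C^++C^-=1$. By Lemma \ref{lem:regular} and Proposition \ref{prop:gram}, there are regular operators $F^\pm\equiv\Pi_0\,\kq\,C^\pm\Pi_0$.

\begin{proposition}\label{prop:freq}
We have $c^\pm\iota\Pi_0\equiv\iota C^\pm\Pi_0$ and $F^\pm\equiv\Pi_1C^\pm\Pi_0$. Moreover,
\[
F^++F^-\equiv Q,\qquad (F^\pm)^*\equiv F^\pm\equiv(F^\pm)^2,\qquad F^+F^-\equiv0,\qquad\overline{F^+}\equiv F^- .
\]
\end{proposition}

\begin{proof}
We proceed in three steps.

\textbf{1.} Set $Y^\pm:=Uc^\pm\iota\Pi_0$. Since $\cC\Pi_0\equiv0$, Proposition \ref{prop:cauchy} (ii) shows that $\Gamma Y^++\Gamma Y^-\equiv0$. The two terms have disjoint wave front sets, hence $\Gamma Y^\pm\equiv0$. By \eqref{eq:ident}, this implies $PY^\pm\equiv0$. We restrict both relations to $\Sigma$. The first one gives $c^\pm\iota\Pi_0\equiv\iota C^\pm\Pi_0$. By \eqref{eq:constraint}, the second one gives $\cC C^\pm\Pi_0\equiv0$. Therefore,
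\begin{equation}\label{eq:stable}
\Pi_0C^\pm\Pi_0\equiv C^\pm\Pi_0,\qquad F^\pm\equiv(\Pi_0\kq\Pi_0)C^\pm\Pi_0\equiv\Pi_1C^\pm\Pi_0 .
\end{equation}

\textbf{2.} We show that the two frequencies are orthogonal:
\begin{equation}\label{eq:orthfreq}
(C^+\Pi_0)^*\,\kq\,C^-\Pi_0\equiv0 .
\end{equation}
Let $\theta$ be a real smooth function, equal to $1$ near $J^+(\Sigma)$ and to $0$ in the past of an earlier Cauchy surface. For test sections $u,u'$, set $\Psi=Y^+u$ and $\Psi'=Y^-u'$. Green's formula \eqref{eq:green} for $\theta\overline\Psi$ and $\Psi'$ gives
\[
q(C^+\Pi_0u,C^-\Pi_0u')=\int_M\langle[P,\theta]\overline\Psi,\Psi'\rangle+\int_{J^-(\Sigma)}\theta\,\big(\langle P\overline\Psi,\Psi'\rangle+\langle\overline\Psi,P\Psi'\rangle\big).
\]
If $u,u'$ are supported in a fixed compact set, so are the integrands. The first integral has a smooth kernel in $(u,u')$, because the wave front sets of $Y^+$ and $Y^-$ lie over the disjoint sets $\cN^+$ and $\cN^-$. In the second integral, the kernels of $PY^\pm$ are smooth. Cutting them off at $\Sigma$ only creates singularities conormal to $\Sigma$, and these covectors are not null. So the composition with $Y^\mp$ is smooth again, and \eqref{eq:orthfreq} follows.

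\textbf{3.} By \eqref{eq:orthfreq} and its adjoint, we have $F^\pm\equiv(C^\pm\Pi_0)^*\kq\,C^\pm\Pi_0$, which is symmetric. By \eqref{eq:stable} and Proposition \ref{prop:gram}, we get
\[
F^+F^-\equiv(F^+)^*F^-\equiv(C^+\Pi_0)^*\,\Pi_0\kq\Pi_0\,C^-\Pi_0\equiv(C^+\Pi_0)^*\kq\,C^-\Pi_0\equiv0 .
\]
The relations $F^++F^-\equiv Q$ and $\overline{F^+}\equiv F^-$ follow from Lemma \ref{lem:split}. Finally, $(F^\pm)^2\equiv QF^\pm\equiv F^\pm$.
\end{proof}

\subsection{Proof of the theorem}

Write $Q=Q_+-Q_-$ for the decomposition into positive and negative parts. Set $j_\pm:=Q_\pm^{1/2}$, and let $\kh_\pm$ be the real Hilbert space whose complexification is the closure of $\Ran j_\pm$. Then $\dim\kh_-=\kappa$ and
\begin{equation}\label{eq:j}
\forall u,u'\in\cZ,\qquad q(u,u')=(j_+u,j_+u')-(j_-u,j_-u').
\end{equation}
Thus $\kh_+\oplus\kh_-$ is a completion of the space of observables, with fundamental symmetry the sign of $Q$. Let $e$ be the spectral projector of $Q$ for $(\frac12,\infty)$. Lemma \ref{lem:regular} (iii), with $\wp(x)=x^2-x$, shows that $j_-$, $j_+-Q$ and $e-Q$ are negligible.

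\begin{lemma}\label{lem:A}
There is a regular selfadjoint operator $A$ such that
\[
A^3=A,\qquad \overline A=-A,\qquad A=eAe,\qquad A\equiv F^+-F^- .
\]
\end{lemma}

\begin{proof}
Set $F=F^+-F^-$ and $A_0=\frac14\,e\,(F+F^*-\overline F-\overline F{}^*)\,e$. This operator is regular and selfadjoint, and $\overline{A_0}=-A_0$. By Proposition \ref{prop:freq}, we have $A_0\equiv F$ and $A_0^3\equiv A_0$. Let $s(x)$ be the sign of $x$ if $|x|>\frac12$, and $0$ otherwise. On bounded sets, we have $(s(x)-x)^2\le C|x^3-x|$. By Lemma \ref{lem:regular} (iii), $A:=s(A_0)$ has the required properties.
\end{proof}

The operator $A$ acts on $\kh_+\otimes\gC$, where its kernel is stable under complex conjugation. We add one dimension to $\kh_+$ if this kernel has finite odd dimension, and one dimension to $\kh_-$ if $\kappa$ is finite and odd. Denote by $\hat\kh_\pm$ the resulting spaces. We choose a polarization $A_+$ of $\hat\kh_+$ which agrees with $A$ on $\Ran A$, and any polarization $A_-$ of $\hat\kh_-$. With the notations of Example \ref{ex:fock}, we set
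\[
\cH_R:=\cF(\hat\kh_+,A_+),\qquad \cH_S:=\cF^-(\hat\kh_-,A_-).
\]
Their tensor product is a Hilbert superspace for the form $[x,y]=(x,(1\otimes\gP)y)$. On it, we define
\begin{equation}\label{eq:Phi}
\forall f\in\cV,\qquad \Phi(f):=\phi(j_+u_f)\otimes1+\gP\otimes i\phi(j_-u_f).
\end{equation}
These operators are odd, bounded and selfadjoint for $[-,-]$. They satisfy \eqref{eq:car} by \eqref{eq:j} and Proposition \ref{prop:cauchy} (iii). By the same proposition, we have $Qu_{Ph}=0$, hence $\Phi(Ph)=0$.

Let $\Omega$ be the product of the two vacua. The functional $\omega=[\Omega,\,\cdot\,\Omega]$ is quasi-free, as a graded product of quasi-free functionals. Its two-point function is
\[
\omega\big(\Phi(f)^*\Phi(f')\big)=(u_f,Xu_{f'}),\qquad X:=\tfrac12\big(Q+j_+A_+j_+-j_-A_-j_-\big),
\]
where $A_\pm$ are compressed to $\kh_\pm\otimes\gC$ and extended by zero to $\cK$.

\begin{lemma}
The functional $\omega$ satisfies the Hadamard condition of Definition \ref{def:hadamard}.
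\end{lemma}

\begin{proof}
Since $A^2\equiv Q$, the operator $R:=(1-A^2)j_+$ is negligible, and so is $j_-$. We have $j_+A_+j_+=j_+Aj_++R^*A_+R$. By Lemma \ref{lem:regular} (iv), $X$ is regular and $X\equiv\frac12(Q+A)\equiv F^+$. Propositions \ref{prop:gram} and \ref{prop:freq} then give
\[
\kq^{-1}X\equiv\Pi_1C^+\Pi_0\equiv C^+\Pi_0-\Pi_gC^+\Pi_0 .
\]
Therefore, there are a pseudodifferential operator $b$ and an operator $R_1$ with smooth kernel such that, on test sections,
\begin{equation}\label{eq:key}
\iota\,\kq^{-1}X=c^+\iota\Pi_0-\iota\KS b+R_1 .
\end{equation}
Write $G_\Sigma f:=(Gf)|_\Sigma$ and define
\[
\Lambda^\pm:=U(c^\pm\pm R_1\rho)\,G_\Sigma .
\]
These operators satisfy $L\Lambda^\pm=0$, $\Lambda^\pm TL=0$ and $\Lambda^++\Lambda^-=G$. The kernel of $UR_1\rho G_\Sigma$ is smooth. Hence $\WF'(\Lambda^\pm)\subseteq\cN^\pm\times T^*M$ by Lemma \ref{lem:split}. These two sets are disjoint, so both are contained in $\WF'(G)\subseteq(\cN^+\times\cN^+)\cup(\cN^-\times\cN^-)$. This proves the wave front set condition.

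Let $f,f'\in\cV\otimes\gC$. The section $w:=\kq^{-1}Xu_{f'}$ is smooth. The range of $X$ is orthogonal to $\Ker Q$, which contains $\KS C_c^\infty(\Sigma,S)$. Hence $\cC w=\KS^*Xu_{f'}=0$, and \eqref{eq:pairing} yields
\[
(u_f,Xu_{f'})=q(u_f,w)=\int_M\langle\overline f,U\iota w\rangle .
\]
We have $\Pi_0u_{f'}=u_{f'}$ and $\iota u_{f'}=G_\Sigma f'$. By \eqref{eq:key} and Proposition \ref{prop:cauchy} (i), we obtain
\[
U\iota w=\Lambda^+f'-KU_0\,b\,u_{f'} .
\]
The last term does not contribute to the integral, because $K^t\overline f=0$.
\end{proof}

Since $\dim\hat\kh_-=2\lceil\kappa/2\rceil$, this completes the proof of Theorem \ref{thm:existence}.

\begin{remark}
For finite $\kappa$, the factor $\cH_S$ carries the Schr\"odinger representation of the Heisenberg supergroup generated by the $\kappa$ negative modes. A tensor factorization of this kind is imposed by the Stone--von Neumann theorem of \cite{dGM}. The additional information here is that the other factor is standard, and that $\cH_S$ contributes only a smooth term to the two-point function.
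\end{remark}

\section{Applications}

We now combine Theorems \ref{thm:signature} and \ref{thm:existence}, and prove the remaining parts of Theorem \ref{thm:main}.

\subsection{Hadamard states}

\begin{theorem}\label{thm:states}
For a gravitino system, the following conditions are equivalent:
\begin{enumerate}
\item $\kA$ has a Hadamard state;
\item $\kA$ has a state;
\item $\kappa=0$;
\item for all $\varphi\in L^2(\Sigma,S)$, there is $\eps\in\cE$ with $D\eps=\varphi$ and $m(\eps)\le0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (i) implies (ii). A state $\omega$ satisfies $\tau(f,f)=2\omega(\Phi(f)^2)\ge0$, so (ii) implies (iii). If $\kappa=0$, then $\cH_S=\gC$ in Theorem \ref{thm:existence}. The Hilbert superspace is standard, which gives (i). By Theorem \ref{thm:signature}, (iii) implies (iv).

Assume (iv) and let $u\in\cZ$. Choose $\eps$ with $D\eps=\alpha u$ and $m(\eps)\le0$. Then $\alpha(u-\KS\eps)=0$ and $q(u,\KS\eps)=0$. Hence $q(u,u)=\|u-\KS\eps\|^2-m(\eps)\ge0$, and (iii) holds.
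\end{proof}

In particular, condition (iv) does not depend on the Cauchy surface.

\subsection{Complete Cauchy surfaces}

The energy vanishes on $C_c^\infty(\Sigma,S)$. By Theorem \ref{thm:signature}, every gravitino system therefore satisfies
\begin{equation}\label{eq:bound}
\kappa\le\dim\{\varphi\in L^2(\Sigma,S)\ |\ D^*\varphi=0\}.
\end{equation}
In the next statement, spinors are sections of $S^*$. This bundle is isomorphic to $S$ for Majorana and Dirac spinors.

\begin{corollary}\label{cor:complete}
Let $M$ be a Ricci-flat spin spacetime with a complete Cauchy surface $\Sigma$, on which no non-zero parallel spinor is square integrable. Then the Rarita--Schwinger field has a Hadamard state on $M$, and on every causally convex open subset of $M$.
\end{corollary}

\begin{proof}
Let $k$ be the second fundamental form of $\Sigma$, with a suitable sign, and $\nabla^\Sigma$ be the intrinsic spin connection. We have $(\KS)_i=\nabla^\Sigma_i+\frac12k_{ij}\alpha^j$, see \cite{PT}. Hence
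\[
D=\alpha^i\nabla_i^\Sigma+\tfrac12\tr k,\qquad D^*=-\alpha^i\nabla'_i,\qquad \nabla'_i:=\nabla^\Sigma_i-\tfrac12k_{ij}\alpha^j .
\]
Under the identification of $S^*$ with $S$ by $\gamma^0$, the connection $\nabla'$ is the dual connection and $D^*$ is the Witten operator of the Rarita--Schwinger system built on $S^*$. By Proposition \ref{prop:cauchy} (i), we get $\|\nabla'\eta\|=\|D^*\eta\|$ for all test sections $\eta$.

Let $\varphi\in L^2$ with $D^*\varphi=0$. It is smooth by ellipticity. By completeness, there are cut-off functions $\chi_j$, equal to $1$ on an exhaustion of $\Sigma$, with $\sup|d\chi_j|\to0$. Then $\|\nabla'(\chi_j\varphi)\|\le\sup|d\chi_j|\,\|\varphi\|\to0$, so $\nabla'\varphi=0$. Thus $\varphi$ is the restriction of a parallel spinor of $M$, and $\varphi=0$ by hypothesis. We conclude by \eqref{eq:bound} and Theorem \ref{thm:states}. On a causally convex open subset, the form $\tau$ is the restriction of that of $M$, so it is again non-negative.
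\end{proof}

This covers, for instance, the Minkowski and Kruskal spacetimes and the development of any complete vacuum initial data set on a spin manifold which carries no parallel spinor.

\subsection{Compact Cauchy surfaces}

Assume that $\Sigma$ is the interior of a compact manifold with smooth, possibly empty, boundary $\partial\Sigma$. We suppose that the metric, the bundles, $\alpha$ and $\KS$ extend smoothly up to the boundary. Integrating along the normal lines of a collar, we see that $\cE=H^1(\Sigma,S)$.

Let $\nn$ be the outward unit normal, and let the index $A$ run over directions tangent to $\partial\Sigma$. Since $\KS^*\kq\KS=0$, an integration by parts gives
\begin{equation}\label{eq:N}
q(\KS\eps,\KS\eps')=\int_{\partial\Sigma}(\eps,N\eps'),\qquad N:=-\alpha^{\nn}\alpha^A(\KS)_A .
\end{equation}
The operator $N$ is a selfadjoint elliptic operator of order one on $\partial\Sigma$. Denote by $\cB$ and $\cB'$ its spectral subspaces in $H^{1/2}(\partial\Sigma,S)$ for $(-\infty,0]$ and $(0,\infty)$. Let $\cE_\cB$ be the space of $H^1$ spinors with boundary values in $\cB$. Near the boundary, the principal part of $D$ is that of $\alpha^{\nn}(\partial_{\nn}-N)$. So $\cB$ is a boundary condition of Atiyah--Patodi--Singer type, and the restriction $D_\cB:\cE_\cB\to L^2(\Sigma,S)$ is Fredholm \cite{APS,BB}.

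\begin{theorem}\label{thm:index}
We have $\kappa=\codim\Ran D_\cB=p-\ind D_\cB$. In particular, $\kappa$ is finite.
\end{theorem}

\begin{proof}
By \eqref{eq:N}, the energy is non-positive on $\cE_\cB$. Hence $D_\cB\eps=0$ implies $\KS\eps=0$. Conversely, $\KS\eps=0$ implies $N\eps=0$. Thus $\dim\Ker D_\cB=p$, which proves the second equality. Theorem \ref{thm:signature} gives $\kappa\le\codim\Ran D_\cB$.

Let $\varphi$ be orthogonal to $\Ran D_\cB$. The linear form
\[
\eps\mapsto q(\alpha^*\varphi,\KS\eps)=(1-n)(\varphi,D\eps)
\]
is continuous on $\cE$ and vanishes on $\cE_\cB$. So it descends to $\cE/\cE_\cB\simeq\cB'$. By ellipticity, the form \eqref{eq:N} is a scalar product on $\cB'$ which defines the $H^{1/2}$ topology, and $\cB'$ is orthogonal to $\cB$ for this form. By the Riesz theorem, there is $\eps_\varphi\in\cE$, linear in $\varphi$ and with boundary values in $\cB'$, such that
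\[
u_\varphi:=\alpha^*\varphi-\KS\eps_\varphi
\]
is $q$-orthogonal to $\KS\cE$. By Proposition \ref{prop:orth}, we have $u_\varphi\in\overline\cZ$. Moreover,
\[
q(u_\varphi,u_\varphi)=q(\alpha^*\varphi,\alpha^*\varphi)-m(\eps_\varphi)\le-n(n-1)\|\varphi\|^2 .
\]
Hence $\overline\cZ$ contains a negative definite subspace of dimension $\codim\Ran D_\cB$.
\end{proof}

\begin{corollary}
If $\Sigma$ is closed, then $\kappa=p$. A Hadamard state exists if and only if there is no non-zero Killing spinor.
\end{corollary}

\begin{proof}
The operator $D+D^*$ is of order zero, so $\ind D=0$.
\end{proof}

For Majorana spinors on $\gR\times\mathbb T^3$, with flat metric and trivial spin structure, we find $\kappa=4$. This agrees with the signature $(8,4)$ of \eqref{eq:q} on constant sections. The last example shows that Killing spinors are not the only obstruction.

\begin{example}
Let $x_1,\dots,x_k$ be $k\ge1$ distinct points in the open unit ball of $\gR^3$, and $\beta(x):=\sum_j|x-x_j|^{-1}$. Let $\Sigma$ be the unit ball with the closed balls $|x-x_j|\le r$ removed. We take $r$ so small that these balls are disjoint, lie in the open unit ball, and that $\beta$ has negative radial derivative on their boundaries. For small $a>0$, set
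\[
h:=\mu^4\,dx^2,\qquad \mu:=1-a\beta .
\]
This metric has zero scalar curvature. It defines time-symmetric vacuum initial data of Brill--Lindquist type \cite{BL}, with $k$ negative masses. We consider the Majorana field \eqref{eq:RS} on its maximal Cauchy development. The metric $h$ is not flat, by Liouville's theorem, so $p=0$.

Here $N=D_\partial-\frac12H$, where $D_\partial$ is the Dirac operator of the boundary and $H$ is the mean curvature \cite{HMZ}. Consider the path $N_s=D_\partial-\frac s2H$, with $0\le s\le1$. On a boundary sphere of Euclidean radius $r_0\in\{1,r\}$, conformal covariance gives
\[
N_s=\mu^{-3}(D^0_\partial-s\,w)\,\mu,\qquad w:=\tfrac12\mu^2H=\pm\frac1{r_0}+2\,\partial_{\nn}\log\mu .
\]
In this formula, $D^0_\partial$ is the round Dirac operator, the normal derivative is Euclidean, and the sign is $+$ on the outer sphere and $-$ on the inner ones. The two terms of $w$ have the same sign. For small $a$, we get $1/r_0<|w|<2/r_0$.

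The spectrum of $D^0_\partial$ consists of $\pm1/r_0,\pm2/r_0,\dots$, and $\pm1/r_0$ have real multiplicity $4$. By the min-max principle, each of the compact operators $\pm|w|^{1/2}(D^0_\partial)^{-1}|w|^{1/2}$ has four eigenvalues larger than $1$, and all the others are smaller than $1$. So, on each sphere, $N_0$ and $N_1$ are invertible and exactly four eigenvalues of $N_s$ cross zero. As $H$ has a constant sign, they move downwards on the outer sphere and upwards on the inner ones.

For $s=0$, the spectral boundary problem has index zero. Indeed, $D$ is formally skew-adjoint and $\alpha^{\nn}$ exchanges the positive and negative spectral subspaces of $D_\partial$, so the boundary condition is its own adjoint. Along the path, the index increases by one when an eigenvalue becomes negative, and decreases by one in the opposite case \cite{BB}. Hence $\ind D_\cB=4-4k$, and Theorem \ref{thm:index} gives
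\[
\kappa=4(k-1).
\]
For $k=1$, there is a Hadamard state. For $k\ge2$, the field algebra has no state, and Theorem \ref{thm:existence} provides a Hadamard representation with $\dim\cH_S=4^{k-1}$.
\end{example}

\begin{thebibliography}{99}

\bibitem{Radzikowski} M.~J. Radzikowski, ``Micro-local approach to the Hadamard condition in quantum field theory on curved space-time,'' {\em Commun. Math. Phys.} {\bf 179} (1996) 529--553.

\bibitem{FNW} S.~A. Fulling, F.~J. Narcowich, and R.~M. Wald, ``Singularity structure of the two-point function in quantum field theory in curved spacetime II,'' {\em Ann. Phys.} {\bf 136} (1981) 243--272.

\bibitem{Hollands} S.~Hollands, ``The Hadamard condition for Dirac fields and adiabatic states on Robertson--Walker spacetimes,'' {\em Commun. Math. Phys.} {\bf 216} (2001) 635--661.

\bibitem{GS} C.~G\'erard and T.~Stoskopf, ``Hadamard states for quantized Dirac fields on Lorentzian manifolds of bounded geometry,'' {\em Rev. Math. Phys.} {\bf 34} (2022).

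\bibitem{GW} C.~G\'erard and M.~Wrochna, ``Hadamard states for the linearized Yang--Mills equation on curved spacetime,'' {\em Commun. Math. Phys.} {\bf 337} (2015) 253--320.

\bibitem{CMSS} B.~Costeri, S.~Murro, G.~Schmid, and R.~D. Singh, ``Hadamard states for Yang--Mills theory linearised around flat connections on globally hyperbolic spacetimes,'' arXiv:2611.36171.

\bibitem{Gerard} C.~G\'erard, ``Hadamard states for linearized gravity on spacetimes with compact Cauchy surfaces,'' preprint (2023).

\bibitem{GMW} C.~G\'erard, M.~Molodyk, and M.~Wrochna, ``Hadamard states for linearized gravity on asymptotically flat spacetimes,'' arXiv:2610.31214.

\bibitem{Schmid} G.~Schmid, ``On the quantisation of linear gauge theories on Lorentzian manifolds: Maxwell's theory via complete gauge fixing,'' arXiv:2604.27026.

\bibitem{HS} T.-P. Hack and A.~Schenkel, ``Linear bosonic and fermionic quantum gauge theories on curved spacetimes,'' {\em Gen. Relativ. Gravit.} {\bf 45} (2013) 877--910.

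\bibitem{WZ} M.~Wrochna and J.~Zahn, ``Classical phase space and Hadamard states in the BRST formalism for gauge field theories on curved spacetime,'' {\em Rev. Math. Phys.} {\bf 29} (2017), arXiv:1407.8079.

\bibitem{dGM} A.~de~Goursac and J.-P. Michel, ``Superunitary representations of Heisenberg supergroups,'' arXiv preprint (2016).

\bibitem{DT} S.~Deser and C.~Teitelboim, ``Supergravity has positive energy,'' {\em Phys. Rev. Lett.} {\bf 39} (1977) 249--252.

\bibitem{Witten} E.~Witten, ``A new proof of the positive energy theorem,'' {\em Commun. Math. Phys.} {\bf 80} (1981) 381--402.

\bibitem{Nester} J.~M. Nester, ``A new gravitational energy expression with a simple positivity proof,'' {\em Phys. Lett. A} {\bf 83} (1981) 241--242.

\bibitem{Herzlich} M.~Herzlich, ``A Penrose-like inequality for the mass of Riemannian asymptotically flat manifolds,'' {\em Commun. Math. Phys.} {\bf 188} (1997) 121--133.

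\bibitem{HMZ} O.~Hijazi, S.~Montiel, and X.~Zhang, ``Dirac operator on embedded hypersurfaces,'' {\em Math. Res. Lett.} {\bf 8} (2001) 195--208.

\bibitem{Bognar} J.~Bogn\'ar, {\em Indefinite Inner Product Spaces}. Springer, 1974.

\bibitem{Araki} H.~Araki, ``On quasifree states of CAR and Bogoliubov automorphisms,'' {\em Publ. RIMS} {\bf 6} (1970/71) 385--442.

\bibitem{FVP} D.~Z. Freedman and A.~Van~Proeyen, {\em Supergravity}. Cambridge University Press, 2012.

\bibitem{BGP} C.~B\"ar, N.~Ginoux, and F.~Pf\"affle, {\em Wave Equations on Lorentzian Manifolds and Quantization}. European Mathematical Society, 2007.

\bibitem{Muhlhoff} R.~M\"uhlhoff, ``Cauchy problem and Green's functions for first order differential operators and algebraic quantization,'' {\em J. Math. Phys.} {\bf 52} (2011) 022303.

\bibitem{CM} M.~Costabel and A.~McIntosh, ``On Bogovski\u{\i} and regularized Poincar\'e integral operators for de Rham complexes on Lipschitz domains,'' {\em Math. Z.} {\bf 265} (2010) 297--320.

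\bibitem{Duistermaat} J.~J. Duistermaat, {\em Fourier Integral Operators}. Birkh\"auser, 1996.

\bibitem{PT} T.~Parker and C.~H. Taubes, ``On Witten's proof of the positive energy theorem,'' {\em Commun. Math. Phys.} {\bf 84} (1982) 223--238.

\bibitem{APS} M.~F. Atiyah, V.~K. Patodi, and I.~M. Singer, ``Spectral asymmetry and Riemannian geometry I,'' {\em Math. Proc. Cambridge Philos. Soc.} {\bf 77} (1975) 43--69.

\bibitem{BB} C.~B\"ar and W.~Ballmann, ``Boundary value problems for elliptic differential operators of first order,'' {\em Surv. Differ. Geom.} {\bf 17} (2012) 1--78.

\bibitem{BL} D.~R. Brill and R.~W. Lindquist, ``Interaction energy in geometrostatics,'' {\em Phys. Rev.} {\bf 131} (1963) 471--476.

\end{thebibliography}

\end{document}
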